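\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\title[Exceptional bundles on $\PP^3$ of maximal rank]{A short proof of the nonexistence of exceptional bundles on $\PP^{3}$ of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Liu's theorem that $\PP^{3}$ carries no exceptional bundle of rank $2d^{2}+1$ and degree $d$ when $|d|\geq 4$. Lifting sections from a single quartic surface gives a two-term resolution of such a bundle $E$, from which $\Ext^{2}(E,E)\neq 0$. The same method excludes a second infinite family of ranks and degrees, beginning with Liu's example of rank $27$ and degree $11$.
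\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Theorem}
We work over $\CC$. An \emph{exceptional bundle} is a vector bundle $E$ with $\Hom(E,E)=\CC$ and $\Ext^{i}(E,E)=0$ for $i>0$. On $\PP^{2}$ these bundles were classified by Dr\'ezet and Le Potier \cite{DLP85}. On $\PP^{3}$ they are known to be slope stable \cite{Zub90}, and the Chern characters of those that arise from line bundles by mutations are described in \cite{Gou22}.

The rank $r$ and degree $d$ of an exceptional bundle on $\PP^{3}$ satisfy $r\mid 2d^{2}+1$ \cite{Kul90}. Liu showed that the largest rank allowed by this condition occurs only in small degrees \cite[Theorem 1.1]{Liu23}. Our purpose is to give a simpler proof of this result.

\begin{theorem}[Theorem \ref{main}]\label{mainintro}
If $|d|\geq 4$, then no vector bundle on $\PP^{3}$ of rank $2d^{2}+1$ and degree $d$ is exceptional.
\end{theorem}

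By a separate argument, Liu also excluded rank $27$ and degree $11$ \cite[Theorem 1.2]{Liu23}. That is the case $m=3$ of the next statement, which follows from the same lemmas as Theorem \ref{mainintro}.

\begin{theorem}[Theorem \ref{second}]\label{secondintro}
If $m\geq 3$, then no vector bundle on $\PP^{3}$ of rank $4m^{2}-4m+3$ and degree $2m^{2}-3m+2$ is exceptional.
\end{theorem}

\subsection{Outline of the paper}
Let $E$ be exceptional of rank $2d^{2}+1$ and degree $d>0$. As in \cite{Liu23}, we start from the fact that on a quartic surface $X$ of Picard rank one, $E|_{X}$ is dual to the kernel of the evaluation map of $\OO_{X}(d)$. This rests on work of Mukai, Kuleshov and Zube \cite{Muk87,Kul90,Zub90}, and we prove it in full in Sections \ref{prelim} and \ref{quartic}.

The proof in \cite{Liu23}, which is the only earlier one we know, goes on to determine $E$ on every member of a pencil of quartics, including the singular members and those of higher Picard rank. It does so through a study of the Noether--Lefschetz locus, auxiliary pencils of curves and relative Harder--Narasimhan filtrations, and it concludes on a blow-up of $\PP^{3}$.

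We replace all of this by one observation (Section \ref{results}): the sections of $E|_{X}$ lift to $\PP^{3}$ and generate $E$. This gives an exact sequence
\[
0\longrightarrow \OO_{\PP^{3}}(-d)\longrightarrow \OO_{\PP^{3}}^{\oplus(2d^{2}+2)}\longrightarrow E\longrightarrow 0 ,
\]
so $\Ext^{2}(E,E)$ surjects onto $\HH^{3}(\OO_{\PP^{3}}(-d))$, which is nonzero for $d\geq 4$. Theorem \ref{secondintro} is proved in Section \ref{another}. No result of \cite{Liu23} is assumed.

\section{Preliminaries}\label{prelim}

By the Noether--Lefschetz theorem \cite{GH85}, a very general quartic surface in $\PP^{3}$ is smooth and has Picard group generated by the hyperplane class $H$. We fix one such surface $X=\{f=0\}$ throughout. It has $\omega_{X}\cong\OO_{X}$ and $\HH^{1}(\OO_{X}(k))=0$ for all $k$. Put
\[
S=\CC[x_{0},\dots,x_{3}],\qquad R=S/(f).
\]
Then $\HH^{0}(\OO_{X}(k))=R_{k}$, and $\dim R_{k}=2k^{2}+2$ for $k>0$.

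For a coherent sheaf $A$ on $X$, let $r_{A}$ be its rank, define its degree $d_{A}$ by $c_{1}(A)=d_{A}H$, and put $s_{A}=\chi(A)-r_{A}$. Serre duality and Riemann--Roch (see \cite[Section 6.1]{HL97}) read
\begin{equation}\label{RR}
\Ext^{i}(A,B)\cong\Ext^{2-i}(B,A)^{*},\qquad
\chi(A,B)=r_{A}s_{B}+r_{B}s_{A}-4d_{A}d_{B}.
\end{equation}

\begin{definition}
A vector bundle $G$ on $X$ is \emph{spherical} if $\Hom(G,G)=\CC$ and $\Ext^{1}(G,G)=0$. By Serre duality, it is equivalent to ask that $\Hom(G,G)=\CC$ and $\chi(G,G)=2$.
\end{definition}

Duals and twists of spherical bundles are spherical. The three lemmas of this section are known, and we include their short proofs.

\begin{lemma}[\cite{Kul90}]\label{restrict}
If $E$ is an exceptional bundle on $\PP^{3}$, then $E|_{X}$ is spherical.
\end{lemma}

\begin{proof}
Put $\mathcal{E}=E\otimes E^{\vee}$. For $i\leq 2$ we have $\HH^{i}(\mathcal{E}(-4))\cong\HH^{3-i}(\mathcal{E})^{*}=0$. Hence the sequence $0\to\mathcal{E}(-4)\to\mathcal{E}\to\mathcal{E}|_{X}\to0$ gives $\HH^{i}(\mathcal{E}|_{X})\cong\HH^{i}(\mathcal{E})$ for $i=0,1$.
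\end{proof}

\begin{lemma}[\cite{Muk87}; see also \cite{Zub90}]\label{unique}
Two spherical bundles on $X$ of the same rank and degree are isomorphic.
\end{lemma}

\begin{proof}
We first show that a spherical bundle $G$ is slope stable. By \eqref{RR},
\begin{equation}\label{numerical}
r_{G}s_{G}=2d_{G}^{2}+1 .
\end{equation}
So $r_{G}$ and $d_{G}$ are coprime, and it is enough to prove semistability. Suppose this fails. Let $A\subset G$ be the maximal destabilizing subsheaf and $B=G/A$. Both have positive rank, and $\Hom(A,B)=0$. By duality, $\Ext^{2}(B,A)=0$. These two vanishings show that in each of the compositions
\begin{gather*}
\Ext^{1}(G,A)\longrightarrow\Ext^{1}(A,A)\longrightarrow\Ext^{1}(A,G),\\
\Ext^{1}(B,G)\longrightarrow\Ext^{1}(B,B)\longrightarrow\Ext^{1}(G,B),
\end{gather*}
the first map is surjective and the second is injective. Both compositions factor through $\Ext^{1}(G,G)=0$, so the middle terms vanish. Hence $\chi(A,A)\geq 2$ and $\chi(B,B)\geq2$. The invariants $r,d,s$ are additive, and $d_{G}^{2}/r_{G}\leq d_{A}^{2}/r_{A}+d_{B}^{2}/r_{B}$ by Cauchy--Schwarz. Therefore
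\[
\frac{2}{r_{G}}=2s_{G}-\frac{4d_{G}^{2}}{r_{G}}
\geq\frac{\chi(A,A)}{r_{A}}+\frac{\chi(B,B)}{r_{B}}\geq\frac{2}{r_{A}}+\frac{2}{r_{B}},
\]
which is absurd since $r_{A}<r_{G}$.

Now let $G,G'$ be spherical of the same rank and degree. Then $s_{G}=s_{G'}$ by \eqref{numerical}, so $\chi(G,G')=2$. By Serre duality there is a nonzero map between $G$ and $G'$ in one direction or the other. It is injective by stability. Its determinant is then a nonzero section of $\OO_{X}$, so it is an isomorphism.
\end{proof}

The next lemma is the descending induction familiar from the proof of Horrocks' splitting criterion \cite[Chapter I, \S2.3]{OSS80}.

\begin{lemma}\label{descend}
Let $F$ be a vector bundle on $\PP^{3}$ and $k_{0}\in\ZZ$. If $\HH^{1}(F|_{X}(k))=0$ for all $k\leq k_{0}$, then $\HH^{1}(F(k))=0$ for all $k\leq k_{0}$.
\end{lemma}

\begin{proof}
For $k\leq k_{0}$, multiplication by $f$ maps $\HH^{1}(F(k-4))$ onto $\HH^{1}(F(k))$. So $\HH^{1}(F(k))$ is a quotient of $\HH^{1}(F(k-4j))$ for every $j\geq 0$. The latter vanishes for $j\gg0$ by Serre duality and Serre vanishing.
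\end{proof}

\section{Description on a quartic surface}\label{quartic}

For a globally generated vector bundle $B$ on $X$, define the bundle $M_{B}$ by
\begin{equation}\label{kernel}
0\longrightarrow M_{B}\longrightarrow \HH^{0}(B)\otimes\OO_{X}\overset{ev}{\longrightarrow} B\longrightarrow 0 .
\end{equation}
Since $\HH^{1}(\OO_{X}(k))=0$, we have
\begin{equation}\label{H1}
\HH^{1}(M_{B}(k))=\coker\bigl(\HH^{0}(B)\otimes R_{k}\longrightarrow\HH^{0}(B(k))\bigr)\qquad\text{for all }k\in\ZZ .
\end{equation}
The following is a standard property of Mukai's reflections \cite{Muk87}.

\begin{lemma}\label{reflect}
If $B$ is spherical and globally generated and $\HH^{1}(B)=\HH^{2}(B)=0$, then $M_{B}$ is spherical.
\end{lemma}

\begin{proof}
By construction $\HH^{0}(M_{B})=\HH^{1}(M_{B})=0$, and by duality $\Hom(B,\OO_{X})=\Ext^{1}(B,\OO_{X})=0$. Applying $\Hom(-,M_{B})$ and $\Hom(B,-)$ to \eqref{kernel} therefore gives
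\[
\Hom(M_{B},M_{B})\cong\Ext^{1}(B,M_{B})\cong\Hom(B,B)=\CC .
\]
With $n=h^{0}(B)=\chi(B)$, we also have $\chi(M_{B},M_{B})=2n^{2}-2n\chi(B)+\chi(B,B)=2$.
\end{proof}

For $d>0$ write $M_{d}=M_{\OO_{X}(d)}$. This bundle is spherical, of rank $2d^{2}+1$ and degree $-d$. The multiplication $R_{d}\otimes R_{k}\to R_{d+k}$ is surjective for $k\geq0$, so \eqref{H1} gives
\begin{equation}\label{vanish}
\HH^{1}(M_{d}(k))=0\qquad\text{for all }k\geq0 .
\end{equation}

\section{Main results}\label{results}

In this section $\OO$ denotes $\OO_{\PP^{3}}$.

\begin{proposition}\label{resolution}
Let $E$ be an exceptional bundle on $\PP^{3}$ of rank $2d^{2}+1$ and degree $d>0$, and put $n=2d^{2}+2$. Then there is an exact sequence
\begin{equation}\label{res}
0\longrightarrow\OO(-d)\longrightarrow\OO^{\oplus n}\longrightarrow E\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{restrict} and \ref{unique}, $E|_{X}\cong M_{d}^{\vee}$. Dualizing \eqref{kernel}, we see that $E|_{X}$ is generated by $n$ sections. By \eqref{vanish},
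\[
\HH^{1}(E|_{X}(k))\cong\HH^{1}(M_{d}(-k))^{*}=0\qquad\text{for all }k\leq0 ,
\]
so Lemma \ref{descend} gives $\HH^{1}(E(-4))=0$. Hence the $n$ sections lift to $\PP^{3}$, where they define a map $\varphi\colon\OO^{\oplus n}\to E$.

The closed set $D$ on which $\varphi$ fails to be surjective is disjoint from the surface $X$, so it is finite. On the other hand, $\varphi$ is locally given by an $(n-1)\times n$ matrix. The matrices of non-maximal rank have codimension $2$ in the affine space of all such matrices, so every component of $D$ has codimension at most $2$ in $\PP^{3}$. Thus $D$ is empty. The kernel of $\varphi$ is then a line bundle of degree $-d$.
\end{proof}

\begin{theorem}\label{main}
If $|d|\geq 4$, then no vector bundle on $\PP^{3}$ of rank $2d^{2}+1$ and degree $d$ is exceptional.
\end{theorem}

\begin{proof}
Suppose $E$ is such an exceptional bundle. Replacing $E$ by $E^{\vee}$ if necessary, we may assume $d\geq4$. The sequence \eqref{res} and its twist by $\OO(d)$ give
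\[
\HH^{2}(E)\cong\HH^{3}(\OO(-d))\cong S_{d-4}^{*}\neq0,\qquad \HH^{2}(E(d))=0 .
\]
Applying $\Hom(-,E)$ to \eqref{res}, we obtain an exact sequence
\[
\Ext^{2}(E,E)\longrightarrow\HH^{2}(E)^{\oplus n}\longrightarrow\HH^{2}(E(d))=0 .
\]
Hence $\Ext^{2}(E,E)\neq0$, a contradiction.
\end{proof}

The last step is a routine computation for syzygy bundles on $\PP^{3}$; compare \cite[Section 4]{CMM10}.

\section{Another obstruction}\label{another}

We now repeat the construction \eqref{kernel}. The result is a spherical bundle without intermediate cohomology, to which Horrocks' criterion applies. Fix $m\geq3$ and consider the graded $R$-module
\[
Z=\bigoplus_{j\in\ZZ} Z_{j},\qquad Z_{j}=\HH^{0}(M_{m}(j))=\ker\bigl(R_{m}\otimes R_{j}\longrightarrow R_{m+j}\bigr).
\]

\begin{lemma}\label{linear}
The module $Z$ is generated by $Z_{1}$.
\end{lemma}

\begin{proof}
Clearly $Z_{j}=0$ for $j\leq0$. Let $j\geq1$, and write $\mu$ for the multiplication maps of $S$. Lift a given element of $Z_{j}$ to $z\in S_{m}\otimes S_{j}$. Then $\mu(z)=fg$ with $g\in S_{m+j-4}$. As $m\geq3$, we can write $g=\sum g_{i}h_{i}$ with $g_{i}\in S_{m-3}$ and $h_{i}\in S_{j-1}$. Choose $w_{i}\in S_{m}\otimes S_{1}$ with $\mu(w_{i})=fg_{i}$. Each $w_{i}$ maps into $Z_{1}$, so after subtracting $\sum w_{i}h_{i}$ we may assume $\mu(z)=0$.

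The kernel of $\mu$ is spanned by the differences $u\otimes v-u'\otimes v'$, where $u,v,u',v'$ are monomials with $uv=u'v'$. One passes from $u\otimes v$ to $u'\otimes v'$ by exchanging one variable at a time between the two factors. So $z$ is a sum of elements $(ax_{p}\otimes x_{q}-ax_{q}\otimes x_{p})\,b$ with $a\in S_{m-1}$ and $b\in S_{j-1}$. These map into $Z_{1}R_{j-1}$.
\end{proof}

\begin{theorem}\label{second}
If $m\geq 3$, then no vector bundle on $\PP^{3}$ of rank $4m^{2}-4m+3$ and degree $2m^{2}-3m+2$ is exceptional.
\end{theorem}

\begin{proof}
The bundle $B=M_{m}(1)$ is spherical, of rank $2m^{2}+1$ and degree $2m^{2}-m+1$. It is globally generated by Lemma \ref{linear}. From \eqref{vanish} and the sequence $0\to B\to R_{m}\otimes\OO_{X}(1)\to\OO_{X}(m+1)\to0$ we get $\HH^{1}(B)=\HH^{2}(B)=0$ and
\[
h^{0}(B)=4(2m^{2}+2)-\bigl(2(m+1)^{2}+2\bigr)=6m^{2}-4m+4 .
\]
By Lemma \ref{reflect}, $G=M_{B}(1)$ is spherical, of rank $4m^{2}-4m+3$ and degree $2m^{2}-3m+2$. By \eqref{H1} and Lemma \ref{linear}, $\HH^{1}(G(k))=0$ for all $k$. By Serre duality the same holds for $G^{\vee}$.

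Suppose $E$ is exceptional with this rank and degree. Then $E|_{X}\cong G$ by Lemmas \ref{restrict} and \ref{unique}. Applying Lemma \ref{descend} to $E$ and to $E^{\vee}$, we find that
\[
\HH^{1}(E(k))=0,\qquad \HH^{2}(E(k))\cong\HH^{1}(E^{\vee}(-k-4))^{*}=0
\]
for all $k$. Horrocks' criterion \cite[Chapter I, Theorem 2.3.1]{OSS80} states that a bundle on $\PP^{3}$ with these vanishings is a direct sum of line bundles. Since $E$ has rank greater than one, this contradicts $\Hom(E,E)=\CC$.
\end{proof}

\end{document}
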